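\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\defterm}[1]{\emph{#1}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\field}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[Tangent Spheres]{Tangent Spheres \protect\\ and \protect\\ A Square Root Theorem for Hilbert Cube Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study locally compact ANRs of arbitrary dimension through their local homology. The main result is that a product of two such spaces is a Hilbert cube manifold as soon as the local homology of each factor vanishes. In particular, if some finite power of a space is a Hilbert cube manifold, then so is its square, a statement previously known only under an approximation hypothesis. Combining this with Campion's twisted-trivial braidings, we obtain a dichotomy for compact homogeneous ANRs whose lowest nonzero local homology group, if there is one, is finitely generated: either the space is a finite-dimensional homology manifold, or its square is a Hilbert cube manifold.
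\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks how much the local homology of an ANR\footnote{All spaces are separable and metrizable, and all ANRs are locally compact. They may be infinite-dimensional.} $X$ knows about its topology. We think of the pair $(X,X\setminus\{x\})$ as a ``tangent sphere'' at $x$. For a manifold it is invertible under the smash product. For the Hilbert cube $Q$ it is trivial. Our goal is to understand these two extremes, and to see when nothing lies between them.

\subsection{Motivation: recognizing the Hilbert cube}

Call an ANR \defterm{nil} if its local homology vanishes at every point. Nil ANRs are the $Q$-analogues of homology manifolds. We consider two questions.

\begin{enumerate}
\item Is the square of a nil ANR a $Q$-manifold? Equivalently, if some finite power $X^k$ is a $Q$-manifold, is $X^2$ one already?
\item Which homogeneous ANRs with finitely generated local homology are there, besides the finite-dimensional homology manifolds?
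\end{enumerate}

The first question has its origin in Toru\'nczyk's theorem \cite{tor}, which recognizes $Q$-manifolds by the disjoint $m$-cells property for all $m$. One cannot replace this property by a condition on points: there are absolute retracts other than $Q$ in which every point is a $Z_\infty$-set \cite{singh}. Daverman and Walsh \cite{dw} replaced it by the disjoint disks property together with a homological condition, but their condition concerns the carriers of arbitrary cycles. The same is true of the later criterion of Karassev and Valov \cite{kv}, which concerns arbitrary maps of cells.

In finite dimensions, multiplication repairs general position very quickly. By a theorem of Bass \cite{bass}, two homology manifolds of dimension at least three have a product with the disjoint disks property. Banakh and Repov\v s \cite{br} proved the infinite-dimensional counterpart under an additional hypothesis. They showed that if $X^k$ is a $Q$-manifold, \emph{and if maps from compact polyhedra to $X$ can be approximated by maps with countable-dimensional image}, then $X^2$ is a $Q$-manifold. Without such a hypothesis one has the multiplication formulas of Banakh and Valov \cite{bv}. These give the disjoint $m$-cells property for a product in which the number of factors grows with $m$. To our knowledge, question (1) has remained open.

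We answer it affirmatively. \emph{The product of any two nil ANRs is a $Q$-manifold} (Theorem~\ref{thm:product}), and therefore \emph{$X^2$ is a $Q$-manifold whenever some $X^k$ is} (Corollary~\ref{cor:root}).

As for the second question, Bredon \cite{bredon} and Bryant \cite{bryant1} showed that a \emph{finite-dimensional} homogeneous ANR with finitely generated local homology is a homology manifold; see \cite{hr} for a survey. The recent treatment of ANR homology manifolds by Land and Volpe \cite{lv} relaxes finite-dimensionality to a hypercompleteness hypothesis. We show that for compact homogeneous ANRs no hypothesis of this kind is needed, and that the only other spaces are square roots of $Q$-manifolds (Corollary~\ref{cor:main}).

\subsection{Twisted-trivial braiding}

The shape of this answer is taken from Campion \cite{campion}. An object $T$ of a symmetric monoidal category has \defterm{twisted-trivial braiding} if the swap on $T\wedge T$ has the form $\id_T\wedge t$. Campion shows that such an object, once dualizable, determines a clopen idempotent. The category then splits into a factor where $T$ is invertible and a factor where $T$ is zero. The mechanism is that, for maps $r:S\to E$ and $i:E\to S$ to and from the unit $S$, a trivial braiding turns an equation for $ir$ into the equation $ri=\id_E$ \cite[\S3.3]{campion}.

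We apply this mechanism to the tangent sphere. A local homology class plays the part of $r$, and a Thom class plays the part of $i$. The braiding is controlled because the two projections $X\times X\to X$ are homotopic near the diagonal (Lemma~\ref{lem:braid}). For manifolds this last identity is classical \cite[\S11]{ms}, and arguments with it are relatives of Atiyah's rotation trick \cite{atiyah}. Bryant's theorem on homologically arc-homogeneous spaces \cite{bryant2} is a finite-dimensional precursor. What we gain here is that only the \emph{lowest} local homology group needs to be finite, and that finite-dimensionality comes out as a conclusion (Theorem~\ref{thm:invertible}).

\subsection{The nil factor: finding the appropriate general position}

The braiding says nothing further once the tangent sphere is zero, and identifying this factor takes a separate, geometric argument. The obstacle is that a cell in $X$ might have no approximation with small-dimensional image. We do not try to find one. In a product $X\times Y$ we ask only that the cell meet each slice $\{x\}\times Y$ in a \emph{finite} set. A partition of unity on $X$ arranges this, however large the dimension of $X$ may be (Lemma~\ref{lem:finite}). The construction is akin to the approximation of light maps by finite-to-one maps in \cite{du}. A second cell can then be moved off the first, one slice at a time.

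\subsection{Variations}

The general position theorem has a sharp finite version (Theorem~\ref{thm:sharp}). It also has consequences for cell-like decompositions of $Q$ (Example~\ref{eg:ce}) and for homogeneous absolute retracts (Corollary~\ref{cor:ar}).

Two neighbouring problems are not settled here. We do not know whether a nil ANR with the disjoint disks property is itself a $Q$-manifold. Nor do we know whether finite generation can be omitted from Theorem~\ref{thm:invertible}; in finite dimensions this is the modified Bing--Borsuk conjecture \cite{hr}.

\subsection{Overview}

Section~\ref{sec:prelim} collects the results we quote, and contains nothing new. Section~\ref{sec:braid} studies the braiding on the tangent sphere and treats the invertible case. Section~\ref{sec:app} states the product theorem, draws its consequences, and then proves it.

\section{Topological Preliminaries}\label{sec:prelim}

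This section fixes notation and records the known theorems used later. We write $I=[0,1]$. Homology is singular, and spaces of maps out of compacta carry the uniform topology.

\subsection{ANRs and local homology}

We use the following standard properties of an ANR $X$. Sufficiently close maps from a compactum to $X$ are joined by a small homotopy. A small homotopy defined on a subcomplex extends to a small homotopy on the whole complex. Open subsets of $X$ are locally arcwise connected and have countable homology. Finally, there are an open neighborhood $N$ of the diagonal in $X\times X$ and a map $e:N\times I\to X$ with
\begin{equation}\label{eq:equi}
e(x,y,0)=x,\qquad e(x,y,1)=y,\qquad e(x,x,t)=x.
\end{equation}

For a closed set $A\subseteq X$ we write $H_*(X|A)=H_*(X,X\setminus A)$, and likewise for chains and for cohomology. If $z\in H_*(X|A)$ and $x\in A$, then $z_x\in H_*(X|x)$ denotes the restriction of $z$.

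\begin{rmk}\label{rmk:supports}
Singular chains have compact support. Hence, for $K$ compact, every class $z\in H_*(X|K)$ extends to a compact neighborhood of $K$. For the same reason, if $z_x=0$ then $z$ restricts to zero on a compact neighborhood of $x$ in $K$.
\end{rmk}

\begin{Def}
An ANR $X$ is \defterm{nil} if $H_*(X|x;\ints)=0$ for all $x\in X$. It is a \defterm{homology $n$-manifold} if $H_*(X|x;\ints)\cong H_*(\reals^n|0;\ints)$ for all $x\in X$.
\end{Def}

\begin{rmk}\label{rmk:kunneth}
In the literature, a nil ANR is said to have all points ``homological $Z_\infty$-points''. By universal coefficients, it suffices to check the vanishing over every prime field. The K\"unneth formula then shows that $X^k$ is nil if and only if $X$ is nil, for any $k\ge1$. Every $Q$-manifold is nil.
\end{rmk}

\subsection{$Z$-sets}

\begin{Def}
A closed subset $A$ of an ANR $X$ is a \defterm{$Z_m$-set} if every map $I^m\to X$ can be approximated by maps missing $A$. It is a \defterm{$Z_\infty$-set} if this holds for all $m$. A point $x$ is a \defterm{$Z_m$-point} if $\{x\}$ is a $Z_m$-set.
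\end{Def}

One may replace $I^m$ by any compact polyhedron of dimension at most $m$. Finite unions of $Z_m$-sets are $Z_m$-sets.

\begin{thm}[{\cite{dw}, \cite[\S4 and Corollary 8.4]{bck}}]\label{thm:bck}
Let $X$ be a nil ANR.
\begin{enumerate}
\item If $A\subseteq X$ is closed and finite-dimensional, then $H_*(U|U\cap A;\ints)=0$ for every open $U\subseteq X$.
\item Every point of $X\times I$ is a $Z_\infty$-point.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:arcs}
In the situation of (1), the set $U\setminus A$ is nonempty and path connected whenever $U$ is. So points and arcs in a nil ANR are $Z_1$-sets. In particular a nil ANR has no isolated points.
\end{rmk}

\begin{thm}[{\cite[Theorem 9]{bv}}]\label{thm:selection}
Let $Y$ be an ANR. Let $F\subseteq I^\ell\times Y$ be a closed set each of whose fibres $F_p\subseteq Y$ is a $Z_\ell$-set. Then every map $I^\ell\to Y$ can be approximated by maps $v$ such that $v(p)\notin F_p$ for all $p\in I^\ell$.
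\end{thm}

\subsection{Recognition theorems}

A space has the \defterm{disjoint $m$-cells property} if any two maps from $I^m$ into it can be approximated by maps with disjoint images. For $m=2$ this is the \defterm{disjoint disks property}.

\begin{thm}[Toru\'nczyk \cite{tor}]\label{thm:tor}
An ANR which has the disjoint $m$-cells property for every $m$ is a $Q$-manifold.
\end{thm}

\begin{thm}[Daverman--Walsh \cite{dw}]\label{thm:dw}
Let $Z$ be an ANR with the disjoint disks property. If $Z\times I^n$ is a $Q$-manifold for some finite $n$, then $Z$ is a $Q$-manifold.
\end{thm}

For a field $\field$, the cohomological dimension of an ANR $X$ satisfies $\dim_\field X\le n$ when $H^j_c(V;\field)=0$ for all open $V\subseteq X$ and all $j>n$. This is a local condition on $X$. Here $H^j_c(V;\field)=\varinjlim_C H^j(X|C;\field)$, with $C$ running over the compact subsets of $V$.

\begin{thm}[{Bockstein, Walsh \cite{walsh}; see \cite{dra}}]\label{thm:dim}
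Let $X$ be a compact ANR with $\dim_\field X\le n$ for every prime field $\field$. Then $\dim X=\dim_\ints X\le n+1$.
\end{thm}

\section{The Braiding on the Tangent Sphere}\label{sec:braid}

Here we carry Campion's argument over to local homology. Until Section~\ref{sec:homog}, coefficients lie in a fixed field $\field$. We also fix an ANR $X$, an open set $U\subseteq X$ and an integer $n\ge 0$ such that
\[
H_j(X|x)=0\qquad\text{for all }x\in U\text{ and }j<n.
\]
For $C\subseteq U$ we write $\Delta_C=\{(x,x):x\in C\}\subseteq U\times X$.

\subsection{Coorientations and Thom classes}

The following structure stands in for dualizability. It supplies a map from the tangent sphere to the unit which varies continuously with the point.

\begin{Def}
A \defterm{coorientation} over $U$ is a family of linear forms $\lambda_x:H_n(X|x)\to\field$, for $x\in U$, with the following property. For every compact $K\subseteq X$ and every $z\in H_n(X|K)$, the function $x\mapsto\lambda_x(z_x)$ is locally constant on $K\cap U$.
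\end{Def}

\begin{lem}\label{lem:thom}
For any coorientation $\lambda$ there is a class $\tau\in H^n(U\times X|\Delta_U)$ such that $\langle\tau,[x]\times b\rangle=\lambda_x(b)$ for all $x\in U$ and $b\in H_n(X|x)$.
\end{lem}

\begin{proof}
Over a field, cohomology is dual to homology. So it suffices to show that a relation $\sum_i[x_i]\times b_i=0$ in $H_n(U\times X|\Delta_U)$ implies $\sum_i\lambda_{x_i}(b_i)=0$.

Such a relation involves finitely many singular simplices. We can therefore find a compact polyhedron $P$, a map $f:P\to U$, and vertices $p_i$ with $f(p_i)=x_i$, such that $\sum_i[p_i]\times b_i=0$ in $H_n(P\times X|\operatorname{graph}f)$. For a triangulation $\mathcal T$ of $P$, set
\[
L_{\mathcal T}=\bigcup_{\sigma\in\mathcal T}\sigma\times(X\setminus f(\sigma)),
\qquad
D_{\mathcal T}=\bigoplus_{\sigma\in\mathcal T}[\sigma]\otimes C_*(X|f(\sigma)).
\]
The simplicial and singular boundaries make $D_{\mathcal T}$ a double complex. Filtering by the skeleta of $\mathcal T$ shows that the cross product $D_{\mathcal T}\to C_*(P\times X,L_{\mathcal T})$ is a quasi-isomorphism. A compact set disjoint from the graph of $f$ lies in $L_{\mathcal T}$ once $\mathcal T$ is fine enough. So, after choosing representing cycles, we have
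\[
\textstyle\sum_i[p_i]\otimes b_i=\partial c\qquad\text{for some }c\in D_{\mathcal T}\text{ of total degree }n+1.
\]
Subdividing $\mathcal T$ induces a map of double complexes, and this map preserves the equation.

Let $p$ be the highest simplicial degree occurring in $c$, and suppose that $p\ge2$. The coefficient of each $p$-simplex $\sigma$ is then a cycle in $C_*(X|f(\sigma))$ of degree $n+1-p<n$. Its class vanishes at every point of $f(\sigma)$. By Remark~\ref{rmk:supports}, after a subdivision all the coefficients in simplicial degree $p$ are boundaries. Subtracting a boundary from $c$ now lowers $p$.

We may thus assume that $p\le 1$. The part of $c$ in simplicial degree one is $\sum_E[E]\otimes a_E$, where $E$ runs over the edges and each $a_E$ is an $n$-cycle. At each vertex $v$, apply $\lambda_{f(v)}$ to the coefficient of $[v]$ in $\partial c$, and sum over $v$. The part of $c$ in simplicial degree zero contributes only boundaries. An edge $E$ contributes the difference between the values of $\lambda$ on $a_E$ at the two ends of $E$. This difference is zero because $f(E)$ is connected. Hence $\sum_i\lambda_{x_i}(b_i)=0$.
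\end{proof}

\subsection{Braiding and invertibility}

Let $p_1,p_2:U\times X\to X$ be the two projections. In the presence of a Thom class, exchanging them has no effect.

\begin{lem}\label{lem:braid}
Let $\tau\in H^n(U\times X|\Delta_U)$, let $C\subseteq U$ be compact, and let $\alpha\in H^j(X|C)$. Then
\[
\tau\smile p_1^*\alpha=\tau\smile p_2^*\alpha\qquad\text{in }H^{n+j}(U\times X|\Delta_C).
\]
\end{lem}

\begin{proof}
By excision we may work in $N'=N\cap(U\times X)$, with $N$ and $e$ as in \eqref{eq:equi}. On $N'\times I$, the pullback of $\tau$ is supported on $\Delta_U\times I$, and $e^*\alpha$ is supported on $e^{-1}(C)$. Since $e$ is stationary on the diagonal, these two sets meet in $\Delta_C\times I$. The product is therefore a class in $H^{n+j}(N'\times I|\Delta_C\times I)$. Its restrictions to the two ends of $I$ agree, and they are the two classes in the statement.
\end{proof}

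\begin{prop}\label{prop:clopen}
Let $\lambda$ be a coorientation over $U$ with $\lambda_{x_0}\ne0$. After shrinking $U$ to a smaller neighborhood of $x_0$, the following hold.
\begin{enumerate}
\item We have $H^j(X|C)=0$ for all compact $C\subseteq U$ and all $j>n$.
\item For every $x\in U$, the graded vector space $H_*(X|x)$ is one-dimensional and concentrated in degree $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a compact neighborhood $K$ of $x_0$ and a class $z\in H_n(X|K)$ with $\lambda_{x_0}(z_{x_0})=1$. Shrink $U$ so that $U\subseteq K$ and $\lambda_x(z_x)=1$ for all $x\in U$. Let $\tau$ be as in Lemma~\ref{lem:thom}.

Let $C\subseteq U$ be compact, let $\alpha\in H^j(X|C)$, and let $a\in H_j(X|C)=H_j(U|C)$. We evaluate both sides of Lemma~\ref{lem:braid} on the image of $a\times z$ in $H_{n+j}(U\times X|\Delta_C)$. All signs below depend only on $n$ and $j$.

On the left, $\alpha\frown a\in H_0(U)$ has augmentation $\langle\alpha,a\rangle$, and $\langle\tau,[x]\times z\rangle=1$ for every $x\in U$. So
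\[
\langle\tau\smile p_1^*\alpha,\,a\times z\rangle=\pm\langle\tau,(\alpha\frown a)\times z\rangle=\pm\langle\alpha,a\rangle.
\]
On the right, extend $a$ to a class in $H_j(U|C')$, where $C'\subseteq U$ is a compact neighborhood of $C$ with interior $V$. Regard $z$ as a class in $H_n(V|C)$, so that $\alpha\frown z\in H_{n-j}(V)$. The pair $(U,U\setminus C')\times V$ maps into $(U\times X,(U\times X)\setminus\Delta_U)$. Computing the cap product on this pair and comparing with the left side gives
\begin{equation}\label{eq:inversion}
\langle\alpha,a\rangle=\pm\langle\tau,\,a\times(\alpha\frown z)\rangle.
\end{equation}

If $j>n$ then $\alpha\frown z=0$. So $\alpha$ vanishes on every $a$, which proves (1). Taking $C=\{x\}$ shows in particular that $H_*(X|x)$ is concentrated in degree $n$.

Now take $C=\{x\}$ and $j=n$. Then $\alpha\frown z=\langle\alpha,z_x\rangle[x]$. Since \eqref{eq:inversion} holds for every $\alpha$, we obtain $a=\pm\langle\tau,a\times[x]\rangle\,z_x$. Thus the nonzero class $z_x$ spans $H_n(X|x)$, which proves (2).
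\end{proof}

\begin{rmk}
Put $E=H_{*+n}(X|x)$, and consider $r=z_x:\field\to E$ and $i=\lambda_x:E\to\field$. We began with $ir=1$, which gives the ``stability'' equation of \cite[\S3.2]{campion}. Lemma~\ref{lem:braid} controls the swap on $E\otimes E$ after one factor is contracted against the Thom class. From this we deduced the ``splitting'' equation $ri=\id_E$. Part (1) comes from running the same argument with a compact set in place of a point.
\end{rmk}

\subsection{Homogeneous spaces}\label{sec:homog}

Finite generation in a single degree is enough to produce a coorientation somewhere, and homogeneity does the rest.

\begin{thm}\label{thm:invertible}
Let $X$ be a compact homogeneous ANR which is not nil, and let $x\in X$. Let $n$ be the least degree in which $M=H_n(X|x;\ints)$ is nonzero. If $M$ is finitely generated, then $X$ is a finite-dimensional homology $n$-manifold.
\end{thm}

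\begin{proof}
Let $\field$ be a prime field with $M\otimes\field\ne0$. With coefficients in $\field$, the local homology at each point vanishes below degree $n$. In degree $n$ it has a fixed finite dimension $d>0$.

Consider the pairs $(K,W)$, where $K$ belongs to a countable base of compact neighborhoods and $W\subseteq H_n(X|K)$ is a $d$-dimensional subspace. There are countably many such pairs. Let $S(K,W)$ be the set of $y\in\operatorname{int}K$ at which $W\to H_n(X|y)$ is injective, and hence bijective. By Remark~\ref{rmk:supports}, $S(K,W)$ is closed in $\operatorname{int}K$, and these sets cover $X$. By the Baire theorem, one of them contains a nonempty open set $U$.

Transport a nonzero linear form on $W$ to each $H_n(X|y)$ with $y\in U$. By Remark~\ref{rmk:supports}, any local homology class agrees near $y$ with an element of $W$. So we have defined a coorientation over $U$. Proposition~\ref{prop:clopen} and homogeneity now show that $\dim_\field X\le n$, and that $H_*(X|x;\field)$ is one-dimensional and concentrated in degree $n$.

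If $M$ had $p$-torsion, then both $M\otimes\field_p$ and $H_{n+1}(X|x;\field_p)$ would be nonzero, contrary to what we have just shown. So $M$ is free, and the preceding argument applies to every prime field. By universal coefficients, $M\cong\ints$ and the other integral local homology groups vanish. Finally, $X$ is finite-dimensional by Theorem~\ref{thm:dim}.
\end{proof}

\section{Application to Hilbert Cube Manifolds}\label{sec:app}

It remains to identify the nil case. We state the result and its consequences first, and prove it in Sections~\ref{sec:finite}--\ref{sec:proof}.

\subsection{Products and square roots}

\begin{thm}\label{thm:product}
If $X$ and $Y$ are nil ANRs, then $X\times Y$ is a $Q$-manifold.
\end{thm}

Granting this for the moment, we can answer the two questions of the introduction.

\begin{cor}\label{cor:root}
The following are equivalent for a space $X$.
\begin{enumerate}
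\item $X^k$ is a $Q$-manifold for some finite $k\ge2$.
\item $X^2$ is a $Q$-manifold.
\item $X^k$ is a $Q$-manifold for every finite $k\ge2$.
\item $X$ is a nil ANR.
\end{enumerate}
\end{cor}

\begin{proof}
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are immediate. Assume (1). Then $X$ is a retract of $X^k$, hence an ANR, and it is nil by Remark~\ref{rmk:kunneth}. So (4) holds. Assume (4). Then $X^{k-1}$ is nil by the same remark, so (3) follows by applying Theorem~\ref{thm:product} to $X\times X^{k-1}$.
\end{proof}

\begin{cor}\label{cor:main}
Let $X$ be a nonempty compact homogeneous ANR whose lowest nonzero local homology group, if there is one, is finitely generated. Then exactly one of the following holds.
\begin{enumerate}
\item $X$ is a finite-dimensional homology manifold.
\item $X\times X$ is a $Q$-manifold.
\end{enumerate}
\end{cor}

\begin{proof}
If $X$ is nil, apply Theorem~\ref{thm:product}. Otherwise apply Theorem~\ref{thm:invertible}. The two cases exclude each other for reasons of dimension.
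\end{proof}

\begin{cor}\label{cor:ar}
If the space $X$ in Corollary~\ref{cor:main} is an absolute retract with more than one point, then $X\times X\cong Q$.
\end{cor}

\begin{proof}
A compact finite-dimensional homology $n$-manifold has $H_n(X;\field_2)\ne0$, so a contractible one is a point. Hence $X\times X$ is a compact contractible $Q$-manifold. Such a manifold is homeomorphic to $Q$ \cite{chapman}.
\end{proof}

\begin{eg}
The hypothesis on local homology in Corollary~\ref{cor:main} holds if some point has a neighborhood which is an open cone on a compactum $L$. Indeed $L$ is then a compact ANR, so its homology is finitely generated.
\end{eg}

\begin{eg}\label{eg:ce}
Let $q:Q\to X$ be a cell-like map onto an ANR, with finite-dimensional point inverses. Such a map is a homotopy equivalence over every open set \cite{chapman}. So $H_*(X|x)\cong H_*(Q|q^{-1}(x))$, and this vanishes by Theorem~\ref{thm:bck}(1). Thus the product of any two such quotients is homeomorphic to $Q$, whatever the dimension of their singular sets. This is the analogue for $Q$ of the theorem of Bass.
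\end{eg}

\subsection{Cells with finite fibres}\label{sec:finite}

The next lemma is the main geometric step. The map $f'$ which it produces may have very large fibres. The point is that a small reparametrization of the cube makes all of them finite at once.

\begin{lem}\label{lem:finite}
Let $m\ge1$, and let $X$ be an ANR all of whose points are $Z_{m-1}$-points. Given $f:I^m\to X$ and $\varepsilon>0$, there are maps $f':I^m\to X$ and $\rho:I^m\to I^m$ such that:
\begin{enumerate}
\item $f'$ is $\varepsilon$-close to $f$, and $\rho$ is $\varepsilon$-close to the identity in each coordinate;
\item for every $x\in X$, the set $\rho(f'^{-1}(x))$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
Fix an integer $N>1/\varepsilon$. For $1\le i\le m$ and $|s|<1/2N$, define the \defterm{$i$-wall}
\[
W^i_s=\Bigl\{t\in I^m:\ t_i=\tfrac{2l-1}{2N}+s\text{ for some }l\in\{1,\dots,N\}\Bigr\}.
\]
For fixed $i$, distinct values of $s$ give disjoint walls. Let $\mathcal W_i$ be the set of maps $g:I^m\to X$ for which there are finitely many $i$-walls whose images under $g$ have empty intersection. By compactness, $\mathcal W_i$ is open.

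\textbf{Step 1:} We show that $\mathcal W_i$ is dense. Let $g:I^m\to X$ be given, and let $\delta>0$ be so small that the closed $\delta$-neighborhood $K$ of $g(I^m)$ is compact. The wall $W^i_0$ has dimension $m-1$. So for each $x\in K$ there is a homotopy $h^x$, with tracks of diameter less than $\delta$, from $g$ to a map $g^x$ with $x\notin g^x(W^i_0)$. There are then an open neighborhood $O_x$ of $x$ and a number $\eta_x>0$ such that $g^x(W^i_s)\cap O_x=\emptyset$ whenever $|s|<\eta_x$.

Cover $K$ by $O_{x_1},\dots,O_{x_r}$. Choose distinct numbers $s_1,\dots,s_r$ with $|s_j|<\eta_{x_j}$. Choose functions $u_j:I^m\to I$ with pairwise disjoint supports, such that $u_j=1$ on $W^i_{s_j}$. Define $g'(t)=h^{x_j}(t,u_j(t))$ on the support of $u_j$, and $g'(t)=g(t)$ elsewhere. Then $g'$ is $\delta$-close to $g$, so its image lies in $K$. Moreover $g'(W^i_{s_j})$ misses $O_{x_j}$ for each $j$. Hence $\bigcap_j g'(W^i_{s_j})=\emptyset$, and $g'\in\mathcal W_i$.

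\textbf{Step 2:} Choose $f'\in\mathcal W_1\cap\dots\cap\mathcal W_m$ within $\varepsilon$ of $f$. For each $i$, fix finitely many $i$-walls whose images under $f'$ have empty intersection. A \defterm{grid} is a union of $m$ of these walls, one in each direction. Let $G_1,\dots,G_b$ be the grids. Any $x\in X$ is missed by the image of some wall in each direction, and so by the image of some grid. Thus the open sets $X\setminus f'(G_a)$ cover $X$. Let $\{\varphi_a\}$ be a partition of unity on $X$ with $\operatorname{supp}\varphi_a\subseteq X\setminus f'(G_a)$.

The set $I^m\setminus G_a$ has finitely many components, each of them a box with sides at most $1/N$. Let $v_a:I^m\setminus G_a\to I^m$ send each box to its centre, and set
\[
\rho(t)=\sum_{a=1}^b\varphi_a(f'(t))\,v_a(t).
\]
The support of $\varphi_a\circ f'$ is a closed set disjoint from $G_a$. So the $a$th term extends continuously by zero, and $\rho$ is continuous. Each $\rho(t)$ is a convex combination of points which are within $1/N$ of $t$ in every coordinate. This gives (1). On a fibre $f'^{-1}(x)$ the coefficients $\varphi_a(f'(t))$ are constant, and each $v_a$ takes only finitely many values. This gives (2).
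\end{proof}

For $A\subseteq X\times Y$, the sets $A_x=\{y:(x,y)\in A\}$ are the \defterm{vertical fibres} of $A$. \defterm{Horizontal fibres} are defined symmetrically.

\begin{cor}\label{cor:finite}
Let $X$ be as in Lemma~\ref{lem:finite}, and let $Y$ be any space. Then every map $(f,g):I^m\to X\times Y$ can be approximated by maps whose images have finite vertical fibres.
\end{cor}

\begin{proof}
Use $(f',g\circ\rho)$. The vertical fibre of its image over $x$ is $g(\rho(f'^{-1}(x)))$.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $m\ge1$ and $\ell\ge0$. Let $X$ and $Y$ be ANRs such that all points of $X$ are $Z_{m-1}$-points and all points of $Y$ are $Z_\ell$-points. Then every map $I^m\to X\times Y$ can be approximated by maps whose images are $Z_\ell$-sets.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:finite}, it suffices to show that a compact set $A\subseteq X\times Y$ with finite vertical fibres is a $Z_\ell$-set. Let $(u,v):I^\ell\to X\times Y$ be a map. The set
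\[
F=\{(p,y)\in I^\ell\times Y:(u(p),y)\in A\}
\]
is closed. Its fibres are finite, and hence are $Z_\ell$-sets in $Y$. Theorem~\ref{thm:selection} gives maps $v'$ arbitrarily close to $v$ such that $(u,v')$ misses $A$.
\end{proof}

\begin{rmk}
The hypotheses of Theorem~\ref{thm:sharp} hold for $X=\reals^m$ and $Y=\reals^{\ell+1}$. An $m$-cell and an $\ell$-cell can meet stably in $\reals^{m+\ell}$, so neither index can be lowered.
\end{rmk}

\subsection{Disjoint disks}

The points of a nil ANR need not be $Z_2$-points, since homology does not detect perfect local fundamental groups. So Theorem~\ref{thm:sharp} does not apply directly to nil ANRs, and we treat disks by hand. Throughout this subsection, $X$ and $Y$ are nil ANRs.

\begin{rmk}\label{rmk:diagonal}
Let $K$ be a fine cell decomposition of $I^2$. By cellular approximation, there is a map from $I^2$ to the $2$-skeleton
\[
(K\times K)^{(2)}=(K^{(1)}\times K^{(1)})\cup(K\times K^{(0)})\cup(K^{(0)}\times K)
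\]
which carries each cell $\sigma$ into $\sigma\times\sigma$. This map is close to the diagonal. So in order to push a map $(u,v):I^2\to X\times Y$ off a closed set, it suffices to push off the restriction of $u\times v$ to $(K\times K)^{(2)}$.
\end{rmk}

\begin{lem}\label{lem:arcs}
If each of $\alpha\subseteq X$ and $\beta\subseteq Y$ is an arc or a point, then $\alpha\times\beta$ is a $Z_2$-set in $X\times Y$.
\end{lem}

\begin{proof}
In the notation of Remark~\ref{rmk:diagonal}, use Remark~\ref{rmk:arcs} to arrange that $u(K^{(1)})$ misses $\alpha$ and $v(K^{(1)})$ misses $\beta$. Every cell of $(K\times K)^{(2)}$ has a factor of dimension at most one. So $u\times v$ misses $\alpha\times\beta$ on this skeleton.
\end{proof}

Fix a countable base of connected open sets in $X$. Choose a countable family of paths $I\to X$, each injective or constant, with the following two properties. The set $S_X$ of their values at rational parameters is dense in $X$. Any two points of $S_X$ lying in a basic open set are joined inside that set by a path of the family. Such a family is obtained by starting from a countable dense set and adjoining arcs in countably many rounds. Let $\Gamma_X$ be the union of the images of these paths.

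Call a path \defterm{rational} if it is a finite concatenation of subpaths of members of the family, taken between rational parameters and traversed in either direction. Rational paths can be cut into arbitrarily short rational paths. Suppose that a map from a $2$-cell to $X$ is given. After a fine subdivision, it can be approximated by a map which is rational on every edge. To see this, move the vertices into $S_X$, replace the edges by short rational paths, and extend over the $2$-cells. If the map is already rational on the boundary, we may leave it unchanged there. Define $S_Y$ and $\Gamma_Y$ in the same way.

\begin{lem}\label{lem:lcc}
Let $A\subseteq X\times Y$ be a compact set which misses $\Gamma_X\times\Gamma_Y$, and whose vertical and horizontal fibres are all nowhere dense. Then $A$ is a $Z_2$-set.
\end{lem}

\begin{proof}
In the notation of Remark~\ref{rmk:diagonal}, we may assume that $u$ and $v$ are rational on the edges of $K$. Then $u\times v$ carries $K^{(1)}\times K^{(1)}$ into $\Gamma_X\times\Gamma_Y$, and so misses $A$ there. By symmetry, it remains to treat a cell $\sigma\times\{w\}$, where $\sigma$ is a $2$-cell and $w$ is a vertex. Put $y=v(w)\in S_Y$. We must fill the loop $u(\partial\sigma)\times\{y\}$ by a disk which misses $A$ and stays near $u(\sigma)\times\{y\}$.

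Let $W$ be a small basic neighborhood of $y$. For each $x\in X$ the fibre $A_x$ is closed and nowhere dense, so we can choose $y_x\in(W\cap S_Y)\setminus A_x$. There is then an open neighborhood $O_x$ of $x$ such that $O_x\times\{y_x\}$ misses $A$. Subdivide $\sigma$, and perturb $u$ slightly relative to $\partial\sigma$, so that $u$ is rational on the new edges and carries each new $2$-cell into some $O_x$.

On the new $1$-skeleton, use the map $(u,y)$. Let $c$ be a new $2$-cell, with $u(c)\subseteq O_x$. On a collar of $\partial c$, use the product of $u|_{\partial c}$ with a path from $y$ to $y_x$ in $W\cap\Gamma_Y$. This annulus lies in $\Gamma_X\times\Gamma_Y$. On the rest of $c$, use the disk $u(c)\times\{y_x\}$, which lies in $O_x\times\{y_x\}$. The resulting disk misses $A$, and it lies in the product of $W$ with a small neighborhood of $u(\sigma)$.
\end{proof}

\begin{prop}\label{prop:ddp}
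The product $X\times Y$ has the disjoint disks property.
\end{prop}

\begin{proof}
We show that the image $A$ of a generic map $I^2\to X\times Y$ satisfies the hypotheses of Lemma~\ref{lem:lcc}. The space of such maps is completely metrizable, so it suffices to express those hypotheses as countably many open dense conditions.

The set $\Gamma_X\times\Gamma_Y$ is a countable union of products as in Lemma~\ref{lem:arcs}. Missing any one of these products is an open dense condition.

Next let $W\subseteq Y$ be a nonempty basic open set, and consider the condition that no vertical fibre of $A$ contains $W$. It is open, by the compactness of $A$. It is dense by Corollary~\ref{cor:finite} with $m=2$, because the points of $X$ are $Z_1$-points and $W$ is infinite (Remark~\ref{rmk:arcs}). If it holds for every $W$, then all vertical fibres are nowhere dense. Horizontal fibres are handled by exchanging $X$ and $Y$.

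So any disk in $X\times Y$ can be approximated by one whose image is a $Z_2$-set. A second disk can then be pushed off that image.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:product}}\label{sec:proof}

Two extra interval factors remove the local fundamental groups, so that Theorem~\ref{thm:sharp} applies. Proposition~\ref{prop:ddp} then allows us to cancel those factors.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
By Theorem~\ref{thm:bck}(2), all points of $X\times I$ and of $Y\times I$ are $Z_\infty$-points. Applying Theorem~\ref{thm:sharp} with $\ell=m$, we see that $(X\times I)\times(Y\times I)$ has the disjoint $m$-cells property for every $m$. By Theorem~\ref{thm:tor}, $X\times Y\times I^2$ is a $Q$-manifold. By Proposition~\ref{prop:ddp}, the ANR $X\times Y$ has the disjoint disks property. Hence $X\times Y$ is a $Q$-manifold by Theorem~\ref{thm:dw}.
\end{proof}

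\end{document}
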